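\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Proportional gluing in full quivers]
{A short proof of the reduction to proportional gluing in full quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belov-Kanel, Rowen and Vishne
that a representable algebra has a faithful representation whose
polynomial relations all come from gluing in its full quiver. The proof
repeats a single move: add direct summands, and change base by a discrete
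Fourier transform. Over an infinite field it needs only Wedderburn's
theorems and linear algebra, and it creates no double edges. The case of a
finite base field reduces to the same construction, and is obtained for
every Zariski closed algebra, without assuming relative freeness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Full quivers were introduced by Belov-Kanel, Rowen and Vishne \cite{BRV2}
as a tool for Specht's problem in positive characteristic;
cf.~\cite{B}, \cite{BRV3}. An algebra over a field $F$ is
{\bf representable} if it embeds in $\M_n(K)$ for some field
$K\supseteq F$, which we take to be algebraically closed. Its Zariski
closure satisfies the same polynomial identities, and can be put in block
triangular form \cite{BRV1}. The diagonal blocks are the vertices of the
{\bf full quiver}, and the nonzero blocks above the diagonal are its
arrows.

The relations among the vertices are simple: two vertices are either
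independent, or {\it glued} by a power of the Frobenius map. The arrows,
however, can satisfy arbitrary linear relations, and over a finite field
also relations involving Frobenius powers. The main result of \cite{BRV2}
is that a suitable representation needs only relations with two terms,
called {\it proportional} (Frobenius) gluing. It is stated there for all
representable affine algebras when $F$ is infinite
\cite[Theorem~1.1]{BRV2}, and for relatively free affine PI-algebras when
$F$ is arbitrary \cite[Theorem~1.3]{BRV2}. Later it is quoted, for
representable affine algebras over any field, as the First Canonization
Theorem \cite[Theorem~2.11]{BRV4}. We prove it in the following form.

\begin{thm}[cf.~Theorem~\ref{inf}]\label{main}
When $F$ is infinite, the Zariski closure of any representable
$F$-algebra has a faithful representation whose polynomial relations are
generated by the vanishing of blocks, identical gluing of vertices, and
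proportional gluing of arrows. Its full quiver has no double edges.
\end{thm}

\begin{thm}[cf.~Theorem~\ref{fin}]\label{main2}
When $F$ is finite, the same holds with Frobenius gluing of vertices and
proportional Frobenius gluing of arrows. (A block defined over a finite
field counts as Frobenius glued to itself.)
\end{thm}

The only earlier argument known to us is that of \cite[\S6]{BRV2}. It
writes each dependent arrow as a sum of independent ones, and splits it
accordingly. The delicate point is that splitting vertices can change the
multiplication \cite[Example~6.7]{BRV2}, whereas splitting only the arrows
leaves double edges \cite[Example~6.9]{BRV2}. Double edges are removed
there for relatively free algebras, by extending scalars to a truncated
polynomial ring. For finite $F$ the argument also uses finite PI-rank,
generic elements, and elimination in $q$-power series.

Here we use only direct sums and changes of base, so the multiplication
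never has to be repaired. The idea is that, in characteristic $\ne2$,
\[
\begin{pmatrix}\alpha+\beta&0\\0&\alpha-\beta\end{pmatrix}
\quad\text{is conjugate to}\quad
\begin{pmatrix}\alpha&\beta\\\beta&\alpha\end{pmatrix}.
\]
Thus an unwanted arrow $\alpha+\beta$ disappears once we add a direct
summand having the arrow $\alpha-\beta$. In general one uses the classical
diagonalization of circulant matrices. The new summands may have unwanted
arrows of their own, but these are shorter, so the process ends.

The construction consists of Lemma~\ref{summand} and
Proposition~\ref{disjoint}, which give Theorem~\ref{main} at once. We make
no attempt to keep the degree of the representation small. In
Section~\ref{s:fin} we deduce Theorem~\ref{main2} from the same
proposition. Section~\ref{s:free} recovers the statements of \cite{BRV2}
about relatively free algebras. No result of \cite{BRV2} is used.

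\section{Review of full quivers and gluing}

Throughout, $A\subseteq\M_n(K)$ is a Zariski closed $F$-subalgebra with
radical $J$. Put $q=|F|$ if $F$ is finite, and $q=1$ otherwise. For a
matrix $\xi$, we write $\xi^{(t)}$ for the result of raising each entry to
the power $q^t$. A {\bf closed field} is either $K$ or a finite field
between $F$ and $K$.

\subsection{Wedderburn block form}

\begin{defn}
Suppose $A=S\oplus J$, where the subalgebra $S$ is
$\prod_u\M_{n_u}(F_u)$ for closed fields $F_u$. A faithful representation
$\rho$ of $A$ is in {\bf Wedderburn block form} if $\rho(J)$ lies strictly
above the diagonal blocks, and $\rho(s)$ is block diagonal for
$s=(s_u)\in S$, each block being $s_u^{(t)}$ for a fixed $u$ and $t\ge0$.

The {\bf full quiver} of $\rho$ has a vertex for each diagonal block, and
one arrow $r\to r'$ for each block $(r,r')$ above the diagonal that is not
identically zero. The {\bf polynomial relations} of $\rho$ are the
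polynomials in the matrix entries that vanish on $\rho(A)$.
\end{defn}

\begin{rem}\label{wed}
If $F$ is infinite, then $F^m$ is dense in $K^m$, so the Zariski closure of
an $F$-subalgebra of $\M_n(K)$ is its $K$-span. Wedderburn's theorems then
give $A=S\oplus J$ with all $F_u=K$. If $F$ is finite, then $A$ again has a
decomposition as above, and its given representation is conjugate to one in
Wedderburn block form \cite[Theorems~3.33 and~5.14]{BRV1}. This is what
makes the full quiver meaningful; it says nothing about the relations among
the arrows.
\end{rem}

\begin{defn}\label{described}
A representation $\rho$ in Wedderburn block form is {\bf described by
gluing} if one can label each block above the diagonal by $0$ or by a
single term $\nu\xi_k^{(t)}$, with $\nu\in K^\times$ and $t\ge0$, so that
$\rho(J)$ is exactly the set of matrices obtained as the parameters $\xi_k$
vary independently. Here $\xi_k$ ranges over all matrices of a fixed size
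over a closed field $L_k$.
\end{defn}

\begin{rem}\label{generate}
In this case gluing generates all the polynomial relations. Indeed, for
each parameter $s_u$ or $\xi_k$, choose a block $Z$ in which it occurs with
the least $t$. Any other block $Z'$ with this parameter satisfies a gluing
relation $Z'=\nu Z^{(t)}$, where $\nu=1$ for vertices. If the parameter is
defined over $\F_{q^h}$, then also $Z^{(h)}=\nu Z$ for some $\nu\ne0$.
These relations, together with the vanishing of the zero blocks, have zero
set $\rho(A)$. The quotient of the polynomial ring by them is a tensor
product of algebras $K[\lambda]$ and
$K[\lambda]/\langle\lambda^{q^h}-\nu\lambda\rangle\cong K^{q^h}$. It is
reduced, so the Nullstellensatz applies.
\end{rem}

\subsection{Reduction to basic algebras}\label{ss:basic}

We may assume that $A$ contains the identity matrix. Otherwise adjoin the
scalar matrices of $\M_{n+1}(K)$ over the closure of $F$. This adds one
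simple component to $S$, and setting that component to $0$ at the end
recovers $A$. Its vertices become the zero blocks denoted $\circ$ in
\cite{BRV2}.

We may also assume that $A$ is {\bf basic}, i.e., all $n_u=1$, by the usual
Morita argument. Let $e^u_{\alpha\beta}$ be the matrix units of $S$, and put
$e_u=e^u_{11}$ and $e=\sum e_u$. Then $eAe$ is basic and closed, and it is
in Wedderburn block form in $e\M_n(K)e$ if $A$ is so in $\M_n(K)$. The map
$a\mapsto(e^u_{1\alpha}ae^v_{\beta1})$ identifies $A$ with the algebra of
block matrices whose $(u,v)$ block is any $n_u\times n_v$ matrix over
$e_uAe_v$. Hence a representation $\rho$ of $eAe$ in Wedderburn block form
gives one of $A$: if the vertices $r,r'$ belong to the components $u,v$,
replace the entry $\rho_{rr'}$ by the block
$\bigl(\rho_{rr'}(e^u_{1\alpha}ae^v_{\beta1})\bigr)_{\alpha,\beta}$. Each of
our parameters will be a coordinate of a single component $e_uJe_v$. It
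simply becomes an $n_u\times n_v$ matrix of independent parameters, and the
labels are unchanged.

\section{Reduction to proportional gluing}\label{s:inf}

We first illustrate the move on the algebra that resists splitting in
\cite[Example~6.7]{BRV2}.

\begin{exmpl}
Suppose $\operatorname{char}K\ne2$, and consider the algebra of all
matrices of the form on the left:
\[
\begin{pmatrix}
\lambda&\alpha&\delta&\eta\\
0&\lambda&\alpha-\gamma&\varepsilon\\
0&0&\lambda&\gamma\\
0&0&0&\lambda
\end{pmatrix},
\qquad
\begin{pmatrix}
\lambda&\alpha&\alpha&\delta&\delta&\eta\\
0&\lambda&0&\alpha&-\gamma&\varepsilon/2\\
0&0&\lambda&-\gamma&\alpha&\varepsilon/2\\
0&0&0&\lambda&0&\gamma/2\\
0&0&0&0&\lambda&\gamma/2\\
0&0&0&0&0&\lambda
\end{pmatrix}.
\]
Add the representation
$\left(\begin{smallmatrix}\lambda&\alpha+\gamma\\0&\lambda\end{smallmatrix}\right)$
as a direct summand. Pair its two base vectors with the second and third of
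the old ones, and replace each pair by its sum and difference. The result
is the representation on the right, in which all gluing is proportional.
\end{exmpl}

\subsection{Layered representations}

In this subsection and the next, $B=S\oplus J$ is a finite dimensional
$K$-algebra, where $J$ is an ideal and $S$ is spanned by orthogonal
idempotents $e_u$ whose sum is $1$.

\begin{defn}
A {\bf weighted base} is a base $b_1,\dots,b_m$ of $J$, with each $b_k$ in
some $e_uJe_v$, together with integers $1\le\wt(b_k)\le\ell$ such that
$b_kb_{k'}$ is a linear combination of base elements of weight at least
$\wt(b_k)+\wt(b_{k'})$. We write $B_0=S$, and $B_d$ for the span of the
$b_k$ of weight $d$. Thus $B_cB_d\subseteq B_{\ge c+d}$.
\end{defn}

\begin{rem}\label{standard}
If $J^{\ell+1}=0$, one gets a weighted base by lifting a base of each
$e_u(J^d/J^{d+1})e_v$ to $e_uJ^de_v$ and giving its elements weight $d$.
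\end{rem}

Fix a weighted base.

\begin{defn}
A {\bf layered representation} $\rho$ is a finite dimensional $B$-module
$V$ with a vector space decomposition $V=V_0\oplus\dots\oplus V_\ell$ and a
base of each {\bf layer} $V_j$, such that $S$ acts diagonally and
$B_cV_j\subseteq V_{\le j-c}$ for all $c,j$. We write $\rho_{ij}(a)$ for the
matrix of the component $V_j\to V_i$ of $\rho(a)$. A pair $i<j$ is
{\bf clean} if the matrices $\rho_{ij}(b_1),\dots,\rho_{ij}(b_m)$ have
disjoint supports, i.e., no two of them are nonzero in the same position.
\end{defn}

For example, the regular representation is layered by $V_{\ell-d}=B_d$. The
summands that we need are given by a standard module extension.

\begin{lem}\label{summand}
Let $\rho$ be a layered representation on $V$, let $i<j$, and let
$\mu_1,\dots,\mu_m\in K$. There is a layered representation $\sigma$ on a
module $M$ with $M_i=V_i$, $M_j=V_j$ and $M_h=0$ for $h\notin[i,j]$, such
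that $\sigma_{ij}(b_k)=\mu_k\rho_{ij}(b_k)$ for all $k$.
\end{lem}

\begin{proof}
Put $d=j-i$. Define a linear map $g\colon J\to\Hom_K(V_j,V_i)$ by
$g(b_k)=\mu_k\rho_{ij}(b_k)$. It is an $S$-bimodule map, since each $Kb_k$
is a sub-bimodule, and it vanishes on $B_{>d}$, since $\rho$ is layered.
Take the $S$-module
\[
M=V_i\oplus\bigl((B/B_{\ge d})\otimes_SV_j\bigr),
\]
and let $a\in J$ act by
\begin{equation}\label{action}
a\cdot(x,\ \bar b\otimes y)=\bigl(g(ab)y,\ \overline{ab}\otimes y\bigr).
\end{equation}
This is well defined because $g$ is right $S$-linear and
$g(JB_{\ge d})=0$. Applying an element $a'$ of $J$ or of $S$ to the right
side of \eqref{action} replaces $a$ by $a'a$. Also
$a\cdot(sz)=(as)\cdot z$ for $s\in S$ and $z\in M$. So $M$ is a $B$-module.

Put $M_i=V_i$ and $M_{j-c}=B_c\otimes_SV_j$ for $0\le c<d$. Thus
$M_j=1\otimes V_j=V_j$. In the intermediate layers choose any bases on which
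$S$ acts diagonally. If $a\in B_{c'}$ and $b\in B_c$ in \eqref{action}, then
$ab\in B_{\ge c+c'}$. Hence the second component lies in $M_{\le j-c-c'}$,
and the first, which lies in $M_{j-d}$, is zero unless $c+c'\le d$. So $M$
is layered. Taking $b=1$ shows that $\sigma_{ij}=g$ on $J$.
\end{proof}

\subsection{Separating the arrows}

\begin{prop}\label{disjoint}
For any weighted base, $B$ has a faithful layered representation $\rho$ in
which every pair is clean. In particular, $\rho(S)$ is diagonal, and
$\rho(b_1),\dots,\rho(b_m)$ are strictly upper triangular matrices with
disjoint supports.
\end{prop}

\begin{proof}
Choose $N\ge m$ invertible in $K$, and a primitive $N$-th root of unity
$\zeta$. Let $\epsilon_0,\dots,\epsilon_{N-1}$ be the standard base of
$K^N$, and put
\[
D=\operatorname{diag}(1,\zeta,\dots,\zeta^{N-1}),\qquad
w_\alpha=\sum_{t=0}^{N-1}\zeta^{\alpha t}\epsilon_t\quad(\alpha\in\Z/N\Z).
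\]
The $w_\alpha$ form a base, with $Dw_\alpha=w_{\alpha+1}$ and
$\epsilon_0=\frac1N\sum w_\alpha$. In this base $D,D^2,\dots,D^m$ are
distinct cyclic shifts, so they have disjoint supports.

Start with the regular representation, and treat the pairs $i<j$ one at a
time, in order of non-increasing $j-i$. To treat $(i,j)$, replace the
current representation $\rho$ by
\[
\rho'=\rho\oplus\sigma_1\oplus\dots\oplus\sigma_{N-1},
\]
where $\sigma_t$ is given by Lemma~\ref{summand} with $\mu_k=\zeta^{kt}$.
This is again faithful and layered. Its layers $i$ and $j$ are
$K^N\otimes V_i$ and $K^N\otimes V_j$, and
\[
\rho'_{ij}(b_k)=D^k\otimes\rho_{ij}(b_k).
\]
In these two layers pass to the bases $w_\alpha\otimes x$, where $x$ runs
over the old base. Then $S$ still acts diagonally, and the pair $(i,j)$ is
clean.

Let $(i',j')$ be a pair treated earlier. Since $j'-i'\ge j-i$, one of
$i',j'$ lies outside $[i,j]$, so the $(i',j')$ component of each $\sigma_t$
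is zero. Thus the direct sum only adds zero rows or columns to
$\rho_{i'j'}$. After the change of base, each old row appears $N$ times,
divided by $N$, if $i'\in\{i,j\}$; each old column appears $N$ times if
$j'\in\{i,j\}$; and otherwise nothing changes. In each case disjoint
supports remain disjoint, so $(i',j')$ stays clean. After
$\binom{\ell+1}{2}$ steps all pairs are clean.
\end{proof}

\subsection{Infinite base fields}

\begin{thm}\label{inf}
When $F$ is infinite, every Zariski closed $F$-algebra $A$ has a faithful
$K$-linear representation that is described by gluing.
\end{thm}

\begin{proof}
By Remark~\ref{wed} and Subsection~\ref{ss:basic}, we may take $A$ to be a
basic finite dimensional $K$-algebra. Apply Proposition~\ref{disjoint} to
the base of Remark~\ref{standard}. The elements of $A$ are
$\sum s_ue_u+\sum\xi_kb_k$, with $s_u,\xi_k\in K$ arbitrary. In the matrix of
this element, each diagonal entry is one of the $s_u$, and each entry above
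the diagonal is $0$ or a fixed multiple of a single $\xi_k$.
\end{proof}

In view of Remark~\ref{generate}, this proves Theorem~\ref{main}.

\begin{rem}\label{length}
Every arrow leads to a higher layer, so no path has more than $\ell$
arrows. If $J^\ell\ne0=J^{\ell+1}$, faithfulness gives a path with exactly
$\ell$ arrows. So this representation also has the property in
\cite[Theorem~1.4]{BRV2}.
\end{rem}

\section{Finite base fields}\label{s:fin}

Now $F=\F_q$. We choose coordinates on $J$, regard their Frobenius powers
as independent linear coordinates, and apply Proposition~\ref{disjoint}.
The following standard facts are used.

\begin{enumerate}
\item[(a)] A closed additive subgroup $U$ of $K^m$ has an irreducible
identity component $U^\circ$, of finite index. Polynomial homomorphisms have
closed images, and send identity components into identity components
\cite[\S\S7.3--7.4]{H}.
\item[(b)] A closed $F$-subspace of $K^m$ is the common zero set of
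{\bf $q$-polynomials} $\sum\beta_{kt}\lambda_k^{q^t}$; see for example
\cite[Proposition~4.7 and Theorem~4.10]{BRV1}.
\item[(c)] For $h\ge1$, the ring $R=K[\psi,\psi^{-1}]$ with
$\psi\beta=\beta^{q^h}\psi$ is a left and right principal ideal domain. Its
finitely generated modules are Noetherian, and are free if torsion-free
\cite{O}, \cite[Chapter~3]{J}.
\item[(d)] An $R$-module that is finite dimensional over $K$ is spanned by
vectors fixed by $\psi$. This is Lang's theorem \cite{L} for the general
linear group.
\end{enumerate}

\subsection{A base permuted by the Frobenius map}

By Remark~\ref{wed} and Subsection~\ref{ss:basic}, we may assume that
$S=\prod F_u$ is diagonal and that $J$ consists of the strictly upper
triangular matrices in $A$. Let $\lambda_{ij}\colon J\to K$ be the matrix
entries, and let $H$ be the $K$-span of the functions $\lambda_{ij}^{q^t}$,
$t\in\Z$. These functions are $F$-linear, and $\phi\colon f\mapsto f^q$ is a
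bijection of $H$.

Let $\Omega$ be the set of homomorphisms $S\to K$ of the form
$s\mapsto s_u^{q^t}$, $t\in\Z$. We say that $f\in H$ has {\bf type}
$\tau=(\omega,\omega')\in\Omega^2$ if
\[
f(sas')=\omega(s)f(a)\omega'(s')\qquad(s,s'\in S,\ a\in J),
\]
and write $H_\tau$ for the space of such $f$. Each $\lambda_{ij}^{q^t}$ has a
type, so $H=\bigoplus H_\tau$ is the decomposition into simultaneous
eigenspaces for $S\times S$. The map $\phi$ permutes the types, and
$\phi H_\tau=H_{\phi\tau}$.

As in \cite[Lemma~6.1]{BRV2}, we treat $J^\circ$ and the finite group
$J/J^\circ$ separately. Let $U_d$ be the ideal of those $a\in J$ with
$\lambda_{ij}(a)=0$ for $j-i<d$. Denote the terms of the chain
\[
J=U_1+J^\circ\supseteq\dots\supseteq U_n+J^\circ=U_1^\circ
\supseteq\dots\supseteq U_n^\circ=0
\]
by $I_1\supseteq\dots\supseteq I_{2n-1}$, so that $I_n=J^\circ$. By (a),
applied to multiplication by a fixed element, these are ideals of $A$, and
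\begin{equation}\label{central}
JI_d+I_dJ\subseteq I_{d+1}.
\end{equation}
Let $H^d$ consist of the $f\in H$ that vanish on $I_{d+1}$. Then
$0=H^0\subseteq\dots\subseteq H^{2n-2}=H$. Each $H^d$ is stable under
$\phi^{\pm1}$ and under $S\times S$. In particular it is the direct sum of
the spaces $H^d_\tau=H^d\cap H_\tau$.

\begin{lem}\label{base}
$H$ has a $K$-base $X$ that is permuted by $\phi$ and contains a base of
each $H^d_\tau$.
\end{lem}

\begin{proof}
Take one type $\tau$ from each $\phi$-orbit. We choose a base of $H_\tau$
by extending bases of the $H_\tau^d$ in turn, and let $X$ consist of all
translates of these bases by powers of $\phi$. If the orbit of $\tau$ is
infinite, any choice will do. If it has length $h$, the base must be
permuted by $\psi=\phi^h$. In this case $H_\tau$ is a finitely generated
module over the ring $R$ of~(c).

For $d<n$, the space $H^d_\tau$ consists of functions on $J/J^\circ$, so it
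is finite dimensional. By (d) we can extend the base by vectors fixed by
$\psi$.

For $d\ge n$, the module $H^d_\tau/H^{d-1}_\tau$ consists of functions on
the irreducible variety $I_d$. Such a function, if killed by a nonzero
element of $R$, takes finitely many values, and hence is zero. So this
module is free by (c). We lift an $R$-base of it, and adjoin all translates
of the lifts by powers of $\psi$.
\end{proof}

Finitely many elements of $X$ suffice to express the $\lambda_{ij}$, and
their orbits span $H$. Thus $X$ has finitely many $\phi$-orbits. Choose
representatives $x_1,\dots,x_m$ that are $q$-polynomials in the
$\lambda_{ij}$. Put $L_k=\F_{q^h}$ if the orbit of $x_k$ has finite length
$h$, and $L_k=K$ otherwise.

\begin{lem}\label{coord}
The map $(x_1,\dots,x_m)\colon J\to L_1\times\dots\times L_m$ is bijective.
\end{lem}

\begin{proof}
It is injective since the $\lambda_{ij}$ lie in the span of $X$. By (a) and
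(b), its image is the zero set of certain $q$-polynomials. Reduce one of
them modulo $\lambda_k^{|L_k|}-\lambda_k$ for each finite $L_k$. The result
is a linear relation among distinct elements of $X$, so it is zero. Hence
each of these polynomials vanishes on all of $\prod L_k$.
\end{proof}

\subsection{Passing to a finite dimensional algebra}

\begin{thm}\label{fin}
When $F$ is finite, every Zariski closed $F$-algebra $A\subseteq\M_n(K)$ has
a faithful representation that is described by gluing. Its entries are
polynomials in the original entries.
\end{thm}

\begin{proof}
For $x\in X$, let $d(x)$ be the least $d$ with $x\in H^d$. Matrix
multiplication gives finite sums
\begin{equation}\label{product}
x(aa')=\sum_{y,z\in X}\gamma^x_{yz}\,y(a)z(a')\qquad(a,a'\in J),
\end{equation}
with $\gamma^x_{yz}\in K$. By \eqref{central} the left side vanishes for
$a\in I_{d(x)}$. Since the $z$ are linearly independent, each function
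$\sum_y\gamma^x_{yz}y$ lies in $H^{d(x)-1}$. This and the symmetric argument
show that
\begin{equation}\label{lower}
\gamma^x_{yz}\ne0\quad\text{implies}\quad d(y),\,d(z)<d(x).
\end{equation}
Hence there is a finite set $Y\subseteq X$, containing $x_1,\dots,x_m$, such
that $y,z\in Y$ whenever $x\in Y$ and $\gamma^x_{yz}\ne0$. Take a finite set
$\Omega_0\subseteq\Omega$ containing the maps $s\mapsto s_u$ and both
components of the type of each element of $Y$.

Let $B$ be the $K$-space with base $e_\omega$ ($\omega\in\Omega_0$) and
$b_x$ ($x\in Y$). Define a product by making the $e_\omega$ orthogonal
idempotents and putting
\[
b_yb_z=\sum_{x\in Y}\gamma^x_{yz}b_x,\qquad
e_\omega b_x=b_x=b_xe_{\omega'}\quad\text{for $x$ of type }(\omega,\omega'),
\]
the remaining products being zero. Define $\iota\colon A\to B$ by
\[
\iota(s+a)=\sum_{\omega\in\Omega_0}\omega(s)e_\omega+\sum_{x\in Y}x(a)b_x
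\qquad(s\in S,\ a\in J).
\]
This map is $F$-linear and injective. It is multiplicative by
\eqref{product} and the definition of type. Its image spans $B$, because the
$x$ are linearly independent, and so are the distinct homomorphisms
$\omega$. Therefore $B$ is associative. By \eqref{lower}, the $b_x$ form a
weighted base with $\wt(b_x)=2^{d(x)}$.

Take $\rho$ from Proposition~\ref{disjoint}. Each diagonal entry of
$\rho\iota(s+a)$ is some $s_u^{q^t}$. Each entry above the diagonal is $0$ or
$\nu x(a)$ for a single $x\in Y$, that is, $\nu x_k(a)^{q^t}$. By
Lemma~\ref{coord}, the parameters $\xi_k=x_k(a)$ range independently over the
$L_k$. Finally, raising all entries to a large power of $q$ makes every $t$
nonnegative and the representation polynomial.
\end{proof}

With Remark~\ref{generate}, this proves Theorem~\ref{main2}.

\begin{rem}\label{dense}
If $A$ is the Zariski closure of $A_0$, then $\rho(A_0)$ is dense in
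$\rho(A)$ for the representation $\rho$ of Theorem~\ref{inf} or~\ref{fin},
since $\rho$ is polynomial. So the two have the same polynomial relations.
Thus every representable algebra, over any field, has a faithful
representation whose relations are generated by gluing and the vanishing of
blocks.
\end{rem}

\section{Relatively free algebras}\label{s:free}

Relatively free affine PI-algebras over a field are representable, by Kemer
\cite{K} for infinite fields and Belov \cite{B} in general. As in
\cite{BRV2}, we start from such a representation. The next result gives
\cite[Theorems~1.2 and~1.3]{BRV2}. An arrow $r\to r'$ is {\bf primitive} if
there is no path of two arrows from $r$ to $r'$.

\begin{thm}
Every relatively free affine PI-algebra $A_0$ has a faithful representation
whose full quiver has no double edges, and whose polynomial relations are
generated by the vanishing of blocks and proportional Frobenius gluing. When
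$F$ is infinite, one can also arrange that any two paths of primitive arrows
with the same endpoints contain equally many arrows from each gluing class.
\end{thm}

\begin{proof}
The first assertion is Remark~\ref{dense}. For the second we mark arrows by
commuting indeterminates, an idea taken from \cite[Theorem~6.10]{BRV2}, and
then use the covering attached to a grading; cf.~\cite{G}.

Write $KA_0=A=S\oplus J$, with $J^{\ell+1}=0$ and with $e$ as in
Subsection~\ref{ss:basic}. Let $b_1,\dots,b_h$ be the elements of weight $1$
in the base of $eJe$ given by Remark~\ref{standard}. Let
$A'\subseteq A[\theta_1,\dots,\theta_h]$ be generated by $S$ and the
$b_k\theta_k$. It is finite dimensional and $\Z^h$-graded, and its radical
$J'$ is its part of positive degree. The specialization $\theta_k\mapsto1$
induces an isomorphism $A'/J'^2\to A/J^2$. A subalgebra that maps onto the
quotient by the square of the radical is the whole algebra, so $A'\to A$ is
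onto.

Since $F$ is infinite, $A[\theta_1,\dots,\theta_h]$ satisfies the identities
of $A_0$. Lifting the free generators therefore lifts the inclusion
$A_0\subseteq A$ to an embedding $A_0\to A'$. Its image spans $A'$ modulo
$J'^2$, and thus spans $A'$. (Without $1$, construct $A'$ after adjoining a
unit. The lifts still have coefficients in $KA_0$, and the image together
with $1$ spans $A'$.)

Apply Proposition~\ref{disjoint} to $eA'e$, with a homogeneous base of
$eJ'e$ that contains the $b_k\theta_k$ and is weighted by total degree. Let
$T$ be the regular representation of $G=(\Z/(\ell+1)\Z)^h$ by permutation
matrices. Replacing $\rho(a)$ by $\rho(a)\otimes T(\deg a)$, for $a$
homogeneous, gives a faithful layered representation in which every pair is
still clean. Each vertex now carries an element of $G$, and the ends of an
arrow belonging to the base element $b$ differ by $\deg b$.

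A base element of weight greater than $1$ lies in $(eJ'e)^2$, so its arrows
are not primitive. Hence the endpoints of a path of primitive arrows
determine, modulo $\ell+1$, the number of its arrows belonging to each
$b_k\theta_k$. These numbers are at most $\ell$, since each arrow leads to a
higher layer, so they are determined. Passing from $eA'e$ to $A'$ does not
change the quiver.
\end{proof}

\end{document}
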